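\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Invariance under Higher Mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chanda proved that a local higher mutation preserves the disc potential of a monotone Lagrangian, and its Floer cohomology with a second Lagrangian, provided that the local system is mutated as well. We give a short proof which uses only the differential, the product and the unit of ordinary monotone Floer theory. It needs no neck-stretching and no auxiliary divisor, and it allows the second Lagrangian to meet the mutation neighborhood.
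\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parskip}{0.5em}

\section{Introduction}\label{sec:intro}

Local higher mutation, introduced by Chanda \cite{Cha23}, changes a Lagrangian submanifold inside a Darboux ball. There the Lagrangian is a family of tori over a plane arc, and the mutation moves the arc across the critical value of a fibration. The Hamiltonian isotopy class may change: a Clifford torus can become a Chekanov torus. Chanda's theorem says that the disc potential and Floer cohomology do not change, once the local system has been corrected by an explicit factor. We give a new proof of this theorem.

The correction factor has a longer history. In complex dimension two, Auroux \cite{Aur} found it in the potentials of the Clifford and Chekanov tori, and Seidel \cite[\S 11]{SeiLec} found it in their Floer cohomology. Pascaleff-Tonkonog \cite{PT} proved the formula for the potential under toric mutations in all dimensions, and Nadler \cite{Nad} derived the same change of variables from sheaf theory. Mutations of surfaces have been treated through Lagrangian surgery by Dimitroglou Rizell-Ekholm-Tonkonog \cite{DET} and Palmer-Woodward \cite{PW}, and through cobordisms with bounding cochains by Hicks \cite{Hic}.

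\subsection{Main result}

Let $n\geq 2$. (For $n=1$ a mutation is a Hamiltonian isotopy.) For $\zeta\in\C^n$ write $\pi_m(\zeta)=\zeta_1\cdots\zeta_n$ and $\theta_j=\arg\zeta_j$. The functions $(\pi_m,\theta_1,\dots,\theta_{n-1})$ give an identification
\[
Z:=\{|\zeta_1|=\dots=|\zeta_n|\neq0\}\cong\C^*\times T^{n-1}.
\]
For an embedded curve $\gamma\subset\C^*$ put $T_\gamma=\gamma\times T^{n-1}\subset Z$, and let $\ell_1,\dots,\ell_{n-1}\in H_1(T_\gamma)$ be the coordinate circles of $T^{n-1}$. Areas in the base $\C$ are always measured with $d\lambda_n$, where $\lambda_n=\frac12|z|^{2/n}\,d\arg z$.

Let $B\subset\C^n$ be an open ball centered at $0$, so that $D=\pi_m(B)$ is a disc. By an \emph{arc} we mean a smooth embedded path in $D\setminus\{0\}$ which agrees with the real diameter outside a compact subset of $D$. It cuts $D$ into an upper and a lower part. We orient arcs from right to left.

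\begin{defn}[Local higher mutation]\label{def:mutation}
Let $L$ be a Lagrangian in a symplectic manifold $M$. A \emph{mutation neighborhood} is a symplectically embedded ball $B\subset M$ such that $L\cap B=T_\gamma$, for an arc $\gamma$ with $0$ in its lower part. A \emph{local higher mutation} $L_\mu$ is obtained by replacing $T_\gamma$ with $T_{\gamma_\mu}$, where the arc $\gamma_\mu$ has $0$ in its upper part and $\int_{\gamma_\mu}\lambda_n=\int_\gamma\lambda_n$.
\end{defn}

By Stokes' theorem, the last condition says that the lower parts of the two arcs have equal area. A diffeomorphism $\gamma\to\gamma_\mu$ which is the identity near the ends, multiplied by the identity of $T^{n-1}$, gives a diffeomorphism $\Psi:L\to L_\mu$, unique up to isotopy. We make the following assumptions, in which $\Mas$ denotes the Maslov index.

\begin{enumerate}[label={[\textbf{C}\arabic*]}]
\item $(M,\omega)$ is closed and monotone, and $\dim M=2n$.
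\item $L$ and $K$ are closed connected Lagrangians, with orientations, spin structures and rank one complex local systems $\rho_L$ and $\rho_K$.
\item $(L,K)$ is a \emph{monotone pair}: for some $\tau>0$ we have $\omega=\tau\Mas$ on discs with boundary on $L$ or on $K$, and on annuli with one boundary circle on each.
\item $L_\mu$ is a local higher mutation of $L$, with the orientation and spin structure induced by $\Psi$.
\end{enumerate}

The product framing of $T_\gamma$ defines the \emph{standard} spin structure. The spin structure of $L$ differs from it by a homomorphism $H_1(T_\gamma)\to\{\pm1\}$, whose value on $\ell_j$ we call $\sigma_j$. For $\xi\in H_1(L)$, let $\xi\cdot T$ be the intersection number with a fiber $\{\mathrm{pt}\}\times T^{n-1}\subset T_\gamma$, co-oriented by $\gamma$.

\begin{defn}[Mutated local system]\label{def:locsys}
For $\nu\in\C^*$, let $\rho^\nu$ be the local system on $L_\mu$ with holonomy $\rho^\nu(\Psi_*\xi)=\rho_L(\xi)\,\nu^{\,\xi\cdot T}$. Put
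\begin{equation}\label{eq:f}
f=1+\sigma_1\rho_L(\ell_1)+\dots+\sigma_{n-1}\rho_L(\ell_{n-1}).
\end{equation}
The \emph{mutated local system} is $\rho_{L_\mu}=\rho^f$. It is defined when $f\neq0$.
\end{defn}

\begin{Theorem}[Invariance under mutation]\label{thm:main}
Assume \textup{[\textbf{C}1]--[\textbf{C}4]}, and let $\rho_{L_\mu}$ be the mutated local system. Then $(L_\mu,K)$ is a monotone pair, and the disc potentials satisfy
\[
W_{L_\mu}(\rho_{L_\mu})=W_L(\rho_L).
\]
If this number equals $W_K(\rho_K)$, then
\[
HF\big((L_\mu,\rho_{L_\mu}),(K,\rho_K)\big)\cong HF\big((L,\rho_L),(K,\rho_K)\big).
\]
\end{Theorem}

\begin{remark}
This contains the main theorem of \cite{Cha23}. That theorem is written in generators $x_1,\dots,x_n,y_1,\dots,y_l$ of $H_1(L)$, where $x_j=\ell_j$ for $j<n$ and it is understood that $x_n\cdot T=1$ and $y_j\cdot T=0$. Put $z_j=\rho_L(x_j)$. If the spin structure is standard on $T_\gamma$, then Definition \ref{def:locsys} is the substitution
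\[
z_n\longmapsto z_n(1+z_1+\dots+z_{n-1})
\]
of \cite{Cha23}, where the choice of spin structure is left implicit. Lemma \ref{lem:tori} shows that other choices require the signs $\sigma_j$.

Several hypotheses of \cite{Cha23} are not needed here: the existence of a nice divisor, the condition $K\cap B=\emptyset$, the connectedness of $L\setminus B$, and the split injectivity of $H_1(T_\gamma)\to H_1(L)$.
\end{remark}

Since $K$ may meet $B$, we can take $K=L$. This gives the following statement, proved in \cite{Cha23} for toric fibers.

\begin{cor}
If $(L,L)$ is a monotone pair, for example if $L$ is monotone and $M$ is simply connected, then $HF((L_\mu,\rho_{L_\mu}),(L,\rho_L))\cong HF((L,\rho_L),(L,\rho_L))$.
\end{cor}

\subsection{Earlier proofs}

The proof in \cite{Cha23} stretches the neck along a sphere in $B$. It requires SFT compactness for Morse-Bott families of Reeb chords, Fredholm theory and gluing for holomorphic buildings, a stabilizing divisor, and a classification of punctured discs. The extension of the formula for $W$ to other surgeries in \cite{Cha24} is also by neck-stretching. We use none of these tools. The only curves that we enumerate are constant maps and the Maslov two discs on two standard tori in $\C^n$.

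Our argument is closest to those of Seidel \cite{SeiLec} and Pascaleff-Tonkonog \cite{PT}. From them we take the idea of studying the Floer complex between a Lagrangian and its mutation, and of deducing the equality of potentials from the formula for $d^2$. In \cite{PT} this is done in the complement of a Donaldson divisor, and it rests on a computation of Floer cohomology in a local model. Here we only construct one cocycle. We find the condition for it to be closed by comparing the Clifford and Chekanov potentials, a comparison which goes back to \cite{Aur}.

Three further devices are borrowed. Lemma \ref{lem:confine} is a variant of the projection and bottleneck arguments of Seidel \cite{SeiBook} and Biran-Cornea \cite{BC}. The energy estimate in Lemma \ref{lem:unit} is the usual one for a nonnegative Hamiltonian, as in \cite{AS}. Constant triangles serve as the leading term of a chain map in \cite{SeiLES}.

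\subsection{Outline of the paper}

In Section \ref{sec:local} we isotope $L$ and $L_\mu$ until they differ only by two small bumps. In Section \ref{sec:strips} we push both off by a small Hamiltonian flow, obtaining $L^+$ and $L_\mu^+$. The complexes $CF(L,L^+)$ and $CF(L,L_\mu^+)$ have the same generators. We show that a rigid strip starting in degree zero either misses the bumps, or ends at one particular generator and stays in the ball.

In Section \ref{sec:floer} we regard the unit $e\in CF(L,L^+)$ as an element of $CF(L,L_\mu^+)$. The condition $de=0$ is then a single equation which only involves the ball. We may therefore solve it when $L$ is a Clifford torus, and the solution is $\nu=f$. The equality of potentials follows from $d^2e=0$, and multiplication by $e$ is an isomorphism because its matrix is triangular.

\section{Local Mutation}\label{sec:local}

\subsection{Hamiltonian isotopy}

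Let $\lambda_0=\frac12\sum_{j=1}^n|\zeta_j|^2d\theta_j$ be the standard primitive on $\C^n$. Direct substitution gives
\begin{equation}\label{eq:forms}
\lambda_0|_Z=\pi_m^*\lambda_n,\qquad
d\zeta_1\wedge\dots\wedge d\zeta_n|_{T_\gamma}=i^{\,n-1}\,d\theta_1\wedge\dots\wedge d\theta_{n-1}\wedge d\gamma .
\end{equation}
So $T_\gamma$ is Lagrangian, and its phase is $\arg\dot\gamma$ up to a constant.

\begin{lemma}\label{lem:isotopy}
Let $\gamma_0,\gamma_1$ be arcs which have $0$ on the same side and lower parts of equal area. Then there is a Hamiltonian isotopy, compactly supported in $B$, which carries $T_{\gamma_0}$ to $T_{\gamma_1}$ through Lagrangians of the form $T_{\gamma_s}$.
\end{lemma}

\begin{proof}
The arcs are smoothly isotopic in $D\setminus\{0\}$, say by a compactly supported ambient isotopy $\psi_s$. To correct the areas, choose a family of arcs $\gamma^v$, $v\in\R$, with $\gamma^0=\gamma_0$, which moves towards its upper side and never stops. We arrange that the area of the lower part tends to $0$ as $v\to-\infty$ and to the area of $D$ as $v\to+\infty$, by sweeping out the complement of a slit from $0$ to $\partial D$. For each $s$ the family $\psi_s(\gamma^v)$ has the same properties. Hence there is a unique $v(s)$, smooth in $s$, for which $\gamma_s=\psi_s(\gamma^{v(s)})$ has the required area. Moreover $v(0)=v(1)=0$.

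By \eqref{eq:forms}, the closed $1$-form on $T_{\gamma_s}$ which describes the velocity of this isotopy is pulled back from $\gamma_s$. It has compact support. Its integral along $\gamma_s$ is, up to sign, the derivative of the area, which is zero. So it has a compactly supported primitive, which we extend to a Hamiltonian on $B$.
\end{proof}

These isotopies respect $\Psi$, the classes $\ell_j$, the signs $\sigma_j$ and the numbers $\xi\cdot T$.

\subsection{Clifford and Chekanov tori}

Let $\Gamma\subset\C^*$ be an embedded circle, oriented counterclockwise, and let $\ell_n=[\Gamma\times\{\mathrm{pt}\}]\in H_1(T_\Gamma)$. By \eqref{eq:forms}, a disc with boundary $\sum k_j\ell_j$ has Maslov index $2k_n$, and its area is $k_n$ times the area inside $\Gamma$. So $T_\Gamma\subset\C^n$ is monotone.

Recall that $W_L(\rho)$ is the signed count of Maslov two holomorphic discs $u$ whose boundary passes through a given point of $L$, with weights $\rho(\partial u)$. Changing the spin structure by $\sigma:H_1(L)\to\{\pm1\}$ multiplies the sign of $u$ by $\sigma(\partial u)$, see \cite{Cho}. The following computation is well known \cite{Cho,Aur}.

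\begin{lemma}\label{lem:tori}
For the standard spin structure, and with the same sign in both cases,
\[
W_{T_\Gamma}(\rho)=
\begin{cases}
\pm\rho(\ell_n)\big(1+\rho(\ell_1)+\dots+\rho(\ell_{n-1})\big)&\text{if $\Gamma$ encloses $0$,}\\
\pm\rho(\ell_n)&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
An isotopy of $\Gamma$ in $\C^*$ can be rescaled to keep the enclosed area constant, and it then lifts to a Hamiltonian isotopy as above. So we may assume that $\Gamma$ is round, and centered at $0$ in the first case.

In the first case $T_\Gamma$ is a product of circles, and the components of a disc are multiples of Blaschke products. The Maslov two discs form $n$ families, parallel to the coordinate axes. Their boundary classes are $\ell_n$ and $\ell_n+\ell_j$ for $j<n$.

In the second case $\pi_m$ maps a Maslov two disc isomorphically onto the disc inside $\Gamma$. The functions $\zeta_j/\pi_m^{1/n}$ have no zeros on it and have modulus one on its boundary, so they are constant. This gives one family, with boundary class $\ell_n$.

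In suitable holomorphic coordinates, each of these $n+1$ families is the family of discs $\{|z|\le1\}\times\{\mathrm{pt}\}$ in $\C\times(\C^*)^{n-1}$ with boundary on $S^1\times T^{n-1}$. The coordinates respect the standard spin structures. They also respect orientations, after we invert one $\C^*$ factor if necessary. This family is regular and passes once through each point of the torus. So all $n+1$ families are counted with the same sign.
\end{proof}

\subsection{A normal form}\label{ssec:normal}

The assertions of Theorem \ref{thm:main} are unaffected by separate Hamiltonian isotopies of $L$, $L_\mu$ and $K$. We use this freedom to make the mutation small.

Perturb $K$ so that it misses the center of $B$. Write $B_r$ for the concentric ball of radius $r$. Choose $U=B_{2r}$ so that $\overline U\subset B\setminus K$, and so that $\pi_m(U)$ has less area than either part of $D\setminus\gamma$. For a small $\delta>0$ we rescale the base by putting
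\[
w=x+iy=\delta^{-1}\pi_m+w_0,\qquad w_0=-\tfrac32-i .
\]
The function $w$ is holomorphic on $\C^n$, and $w_0$ is its only critical value.

Fix a smooth function $b(x)$, independent of $\delta$ and supported in $\{1<|x|<2\}$, with
\[
x\,b(x)\geq0,\qquad b(-\tfrac32)<-1,\qquad b(\tfrac32)>0 .
\]
Its graph and the real axis enclose two \emph{bumps}, and the left one contains $w_0$. By making the left bump thin and then scaling down the right one, we arrange that they have the same area $a$. Since $\lambda_n$ is homogeneous, this holds for all $\delta$ at once, and $a$ is proportional to $\delta^{2/n}$.

For small $\delta$, the chord $\{y=0\}$ of $\pi_m(U)$ can be completed outside $\pi_m(U)$ to an arc which cuts off the same areas as $\gamma$. This follows from the choice of $U$. Inserting the bumps does not change these areas, and it moves the critical value to the upper side. By Lemma \ref{lem:isotopy} we may therefore assume that $(L,L_\mu)$ is in \emph{normal form}:
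\begin{equation}\label{eq:normal}
L\cap U=Z\cap U\cap\{y=0\},\qquad L_\mu\cap U=Z\cap U\cap\{y=b(x)\},\qquad L\setminus U=L_\mu\setminus U .
\end{equation}
We take $\Psi$ to preserve $x$ and $\theta=(\theta_1,\dots,\theta_{n-1})$ in $U$, so that it is the identity away from the bumps.

It remains to fix $\delta$. Define \emph{boxes} $V_c$ and a \emph{rim} $R$ by
\[
V_c=\{|\zeta|\le r,\ |x|\le c\},\qquad R=\{|\zeta|=r,\ |x|\le6\}.
\]
We have $\re\pi_m=O(\delta)$ on $R$. On $(L\cup L_\mu)\cap U$, which lies in $Z$, we have $\im\pi_m=O(\delta)$. Since $\pi_m$ does not vanish on $Z$, compactness gives a constant $\varrho\in(0,r/4)$ such that
\begin{equation}\label{eq:rim}
\operatorname{dist}(R,\,L\cup L_\mu)>2\varrho
\end{equation}
for all small $\delta$. We fix $\delta$ so small that, in addition, $(L\cup L_\mu)\cap U\cap\{|x|\le6\}\subset B_{r/2}$ and
\begin{equation}\label{eq:small}
2a<\min(\tau,\ \pi\varrho^2/n).
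\end{equation}
Finally, perturb $K$ so that it is transverse to $L$ and still misses $\overline U$.

\subsection{Monotonicity}

Consider a surface $u$ with Lagrangian boundary conditions, one of whose sides $\beta$ lies on $L_\mu$. Assume that $\beta$ is a loop, or a path whose ends are away from the bumps. We \emph{straighten} $u$ by attaching the homotopy from $\beta$ to $\Psi^{-1}\circ\beta$ which is linear in $U$ and constant elsewhere. The result $\bar u$ has that side on $L$.

\begin{lemma}\label{lem:straighten}
Straightening preserves the Maslov index, and the Fredholm index if $u$ has corners. Moreover $\omega(u)=\omega(\bar u)+\int_\beta dF$, where $F:L_\mu\to\R$ equals $a$ on $U\cap\{|x|\le1\}$ and vanishes outside $U\cap\{|x|<2\}$. In particular $(L_\mu,K)$ is a monotone pair, with the same constant $\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:forms}, the phases of $L_\mu$ and $L$ at corresponding points differ by $\arctan b'(x)$. This is a real-valued function which vanishes away from the bumps. Hence the paths of tangent planes along $\beta$ and $\Psi^{-1}\circ\beta$ are homotopic, by a homotopy supported over the bumps, and the index is unchanged.

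By Stokes' theorem, $\omega(u)-\omega(\bar u)$ is the integral along $\beta$ of $\lambda_0-(\Psi^{-1})^*\lambda_0$. This $1$-form on $L_\mu$ is supported over the bumps and is pulled back from the $x$-axis. From right to left, its integrals across the two bumps are $a$ and $-a$. So it has a primitive $F$ as stated. The last assertion follows because $\int_\beta dF=0$ for a loop.
\end{proof}

\section{Strips of Small Area}\label{sec:strips}

\subsection{Floer cohomology with local systems}\label{ssec:floer}

We list the standard facts that we use. They are due to Oh \cite{Oh}. We follow the conventions of \cite[\S\S 8, 11, 12]{SeiBook}, adapted to the monotone case in \cite[\S 2]{She}. The ambient manifold is $M$ or $\C^n$. In $\C^n$, Hamiltonians have compact support and almost complex structures are standard at infinity. All Lagrangians are as in [\textbf{C}2], and are monotone with a common constant $\tau$.

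A \emph{strip} for a transverse pair $(L_0,L_1)$ is a map $u$ on $\R\times[0,1]$ with $u(s,0)\in L_0$ and $u(s,1)\in L_1$, which converges to intersection points at both ends. The limit at $s=+\infty$ is its \emph{input}, and the limit at $s=-\infty$ is its \emph{output}. A \emph{triangle} for $(L_0,L_1,L_2)$ has inputs in $L_0\cap L_1$ and $L_1\cap L_2$, and output in $L_0\cap L_2$. We write $\ind$ for the Fredholm index. The facts below hold whenever $\omega(u)-\tau\ind(u)$ depends only on the corners of $u$. For strips of a monotone pair, this follows by gluing two strips into an annulus.

\begin{enumerate}[label=(F\arabic*)]
\item The space $CF(L_0,L_1)$ is a sum of lines $CF_p$, one for each $p\in L_0\cap L_1$. For generic $J=(J_t)$, the differential $d$ counts holomorphic strips of index one. The weight of a strip is determined by its linearized operator, and by the spin structures and parallel transport along its oriented boundary. We have $d^2=\pm(W_{L_0}-W_{L_1})\,\mathrm{id}$.
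\item The potentials are invariant under Hamiltonian isotopy. If they are equal, so is the cohomology $HF(L_0,L_1)$.
\item If all holomorphic triangles of index at most one are regular, then counting those of index zero gives a product $CF(L_1,L_2)\otimes CF(L_0,L_1)\to CF(L_0,L_2)$ which satisfies the Leibniz rule.
\item Let $\psi^t$ be the flow of the vector field $X_G$ given by $\omega(\cdot,X_G)=dG$, and suppose that $\psi^{-1}(L)$ is transverse to $L$. The substitution $v(s,t)=\psi^t(u(s,t))$ identifies $CF(L,\psi^{-1}(L))$ with the Floer complex of chords of $X_G$ from $L$ to $L$. Let $S$ be the half-strip $(-\infty,0]\times[0,1]$ closed off by a cap. Let $\kappa(s)$ decrease from $1$ near $-\infty$ to $0$ near the cap. After a small generic perturbation, the count of index zero solutions of
\begin{equation}\label{eq:unit}
v(\partial S)\subset L,\qquad (dv-X_G\otimes\kappa\,dt)^{0,1}=0
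\end{equation}
is a cocycle, called the \emph{unit}.
\end{enumerate}

In (F1) it is enough to choose $J$ generically inside any neighborhood $N$ of $L_0\cap L_1$, and to keep a given compatible structure outside $N$. Indeed, by monotonicity the only curves which must be regular are the nonconstant strips, and the Maslov two discs and Chern one spheres through an intersection point. All of these enter $N$. The injective points used in the transversality argument are dense in each of them \cite{FHS,Laz}.

\subsection{Choosing perturbations}\label{ssec:perturb}

Put $h(x)=(x^2-16)^2$ and $g(\theta)=\sum_{j<n}(1-\cos\theta_j)$. Let $\chi(w)\geq0$ be a cutoff function which equals $1$ near the three points $0,\pm4$ and is supported within distance $\frac12$ of them. On $U$ define
\[
H=h(x)+\eta\,\chi(w)\,g(\theta).
\]
For small $\eta>0$ the restriction of $H$ to $L\cap\overline U$ is Morse, with critical set $\{0,\pm4\}\times\operatorname{Crit}(g)$. It has two local minima $p_\pm$, at $x=\pm4$, and $H(p_\pm)=0$. Exactly one critical point with $x=0$ has Morse index one. We call it $q_0$.

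Extend $H$ to a function $H\geq0$ on $M$ with the following properties.
\begin{itemize}
\item $H|_L$ is Morse, and $dH$ vanishes on $T_pM$ at each of its critical points $p$.
\item Every point of $L\cap K$ is a local minimum of $H|_L$.
\item $H=0$ at every local minimum of $H|_L$.
\end{itemize}
To do so, take a nonnegative Morse extension to $L$ with minima at $L\cap K$, and push each local minimum down to zero in a Morse chart. Then extend off $L$, using a tubular neighborhood and a partition of unity. We write $|p|$ for the Morse index of a critical point $p$.

Let $\phi$ be the time $\e$ flow of $-X_H$, where $\e>0$ is small and $\e\max H\le a$. Put
\[
L^+=\phi(L),\qquad L_\mu^+=\phi(L_\mu),
\]
and transport spin structures and local systems by $\phi$. The critical points of $H|_L$ are fixed by $\phi$. So for small $\e$ the intersections $L\cap L^+=\operatorname{Crit}(H|_L)$ and $L^+\cap K=L\cap K$ are transverse.

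In the part of $U$ where $x$ is farther than $\frac12$ from $0$ and $\pm4$, we have $H=h(x)$. There the flow commutes with the action of $T^{n-1}$ on the fibers of $\pi_m$, and the Cauchy-Riemann equations for $w$ give
\[
\dot x=0,\qquad \dot y=-h'(x)\,|\nabla y|^2 .
\]
This has two consequences, shown in Figure \ref{fig:base}.
\begin{enumerate}[label=(P\arabic*)]
\item $L^+$ and $L_\mu^+$ differ only in $V_2\cap\{|x|\geq1\}$. There both satisfy $xy>0$, so both miss $L$. Hence $L\cap L_\mu^+=L\cap L^+$ and $L_\mu^+\cap K=L\cap K$.
\item If $c$ is close to $\pm3$ or $\pm5$, then $L^+$ and $L_\mu^+$ meet $\overline B_r\cap\{x=c\}$ in a single orbit of $T^{n-1}$. On this orbit $y$ is constant, and has the sign of $-h'(c)$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[thick] (-6,0)--(6,0) node[right]{$L$};
\draw[thick,blue] plot[smooth] coordinates {(-6,0.6) (-5,0.3) (-4,0) (-3,-0.22) (-2.1,-0.35) (-1.85,-1.2) (-1.5,-1.55) (-1.15,-1.2) (-0.9,-0.25) (0,0) (0.9,0.25) (1.2,1.0) (1.5,1.3) (1.8,1.0) (2.1,0.35) (3,0.22) (4,0) (5,-0.3) (6,-0.6)};
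\node[blue,right] at (6,-0.65) {$L_\mu^+$};
\foreach \k in {-5,-3,3,5} {\draw[dashed] (\k,1.5)--(\k,-1.5) node[below]{\small $\k$};}
\draw[->] (-4.7,1.1)--(-5.3,1.1);
\draw[->] (-3.3,1.1)--(-2.7,1.1);
\draw[->] (3.3,1.1)--(2.7,1.1);
\draw[->] (4.7,1.1)--(5.3,1.1);
\fill (-4,0) circle (2pt) node[above]{$p_-$};
\fill (4,0) circle (2pt) node[above]{$p_+$};
\fill (0,0) circle (2pt) node[above]{$q_0$};
\node at (-1.5,-1) {$\times$};
\node at (-1.5,-0.6) {\small $w_0$};
\end{tikzpicture}
\caption{The $w$-plane. Followed from input to output, a strip of small area can cross a dashed line only in the direction of the arrow.}
\label{fig:base}
\end{figure}

We choose $J$ generic in a small neighborhood $N$ of the finite set $L\cap L^+$, and equal to the standard complex structure on $U\setminus N$. We use the same $J$ for $(L,L^+)$ and for $(L,L_\mu^+)$.

The next lemma provides the area-index relations needed in Section \ref{ssec:floer}. On critical points put $\A=\e H$ if $L'=L^+$, and $\A=\e H+F$ if $L'=L_\mu^+$. In both cases $0\le\A\le2a$, and $\A$ vanishes at the local minima.

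\begin{lemma}\label{lem:area}
Let $L'$ be $L^+$ or $L_\mu^+$.
\begin{enumerate}
\item A strip $u$ for $(L,L')$ with input $p$ and output $q$ determines a disc $v$ with boundary on $L$, such that
\[
\omega(u)=\omega(v)+\A(q)-\A(p),\qquad \ind(u)=\Mas(v)+|q|-|p| .
\]
\item A triangle $u$ for $(L,L',K)$ with inputs $p\in L\cap L'$ and $q\in L'\cap K$ determines a strip $v$ for $(L,K)$, with input $q$ and the same output as $u$, such that
\[
\omega(u)=\omega(v)+\A(q)-\A(p),\qquad \ind(u)=\ind(v)-|p| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $L'=L^+$, slide the side of $u$ which lies on $L^+$ back to $L$ along the flow. The corners stay fixed, and the result is $v$. The formulas for the area follow from Stokes' theorem. Those for the index express the standard fact that the Floer degree of a generator of $CF(L,L^+)$ is its Morse index. If $L'=L_\mu^+$, first apply Lemma \ref{lem:straighten} to $\phi^{-1}\circ u$, which reduces us to the previous case.
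\end{proof}

\subsection{Confining the strips}

\begin{lemma}\label{lem:confine}
Let $u$ be a holomorphic strip of index one, for $(L,L^+)$ or for $(L,L_\mu^+)$, whose input is a local minimum. If its output is $q_0$, then $u$ is contained in $V_6$. Otherwise $u$ misses $V_2$.
\end{lemma}

\begin{proof}
Let $q$ be the output. By Lemma \ref{lem:area}, $\Mas(v)=1-|q|$. This number is even, since $L$ is oriented. Also $0<\omega(u)\le\tau(1-|q|)+2a$. By \eqref{eq:small} we get
\[
|q|=1,\qquad \omega(u)\le2a<\pi\varrho^2 .
\]

Next we show that $u$ misses the rim $R$. For small $\e$ and $N$, a ball of radius $\varrho$ centered on $R$ is disjoint from $N$ and from the Lagrangians, by \eqref{eq:rim}. By Lelong's inequality, a proper holomorphic curve through the center of such a ball has area at least $\pi\varrho^2$. This is more than $u$ has.

Choose $c$ close to $3$ or to $5$, so that $\pm c$ are regular values of $x\circ u$ and of its restriction to the boundary of the strip. Since $u$ misses $R$ and its limits are not on $\partial V_c$, the set $\Sigma=u^{-1}(\partial V_c)$ is a compact $1$-manifold, whose boundary lies on the boundary of the strip. On each component $x\circ u$ is constant, equal to $c$ or $-c$.

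Near $\Sigma$ the function $w\circ u$ is holomorphic with nonzero derivative. So $y\circ u$ is strictly monotone along each component. In particular no component is a circle. By (P2), $y$ takes just one value on each Lagrangian at a given level $x=\pm c$, so no component has both ends on the same side of the strip. Thus $\Sigma$ consists of finitely many disjoint paths from $t=0$ to $t=1$, each of which separates the input from the output.

Orient such a path from $t=0$ to $t=1$, so that the output is on its left. By (P2), its image under $w\circ u$ is a vertical segment which points down if $h'(x)>0$ and up if $h'(x)<0$. The map $w\circ u$ preserves orientation. Hence in both cases \emph{$h(x)$ increases as we cross the path towards the output}.

If $c$ is close to $5$, this says that every crossing leaves $V_c$. If $q=q_0$, then $q\in V_c$, so there can be no last crossing. Hence $\Sigma$ is empty and $u$ is contained in $V_c$.

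If $c$ is close to $3$, every crossing enters $V_c$. If $q\neq q_0$, then $q\notin V_c$, because $q_0$ is the only critical point of index one in this box. Again $\Sigma$ is empty, and $u$ misses $V_c$.
\end{proof}

\section{Floer Cohomology and Mutations}\label{sec:floer}

\subsection{The unit}

\begin{lemma}\label{lem:unit}
There is a cocycle $e=\sum_{|p|=0}e_p$ in $CF(L,L^+)$ such that each $e_p\in CF_p$ is nonzero and depends only on the data near $p$.
\end{lemma}

\begin{proof}
We compute the unit of (F4) for $G=\e H$. A solution $v$ of \eqref{eq:unit} converges to a critical point $q$. It therefore defines a disc, and its index is $\Mas(v)+|q|$. Since $H\geq0$ and $\kappa'\le0$, its energy satisfies
\[
0\le E(v)=\omega(v)+\e H(q)+\e\int\kappa'(s)\,H(v)\,ds\,dt\ \le\ \tau\Mas(v)+\e H(q).
\]
For index zero, the right side is $\e H(q)-\tau|q|$. As $\e\max H<\tau$, this forces $|q|=0$. Then $H(q)=0$, so $E(v)=0$ and $v$ is the constant map at $q$.

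At this constant map, the linearized equation is \eqref{eq:unit} for the pair $(T_qM,T_qL)$ and the quadratic part of $\e H$, which is nonnegative. The same estimate shows that its kernel is zero. Its index is zero, so the constant solution is regular.

The energy bound also excludes breaking and bubbling, so a small perturbation does not change the count. Thus $e_q$ is the contribution of a single constant solution. It does not depend on the choice of $J$ over $S$, because the linearized operator is invertible for every choice.
\end{proof}

Now give $L_\mu$ the local system $\rho^\nu$, with $\nu\in\C^*$ arbitrary. We realize it on the line bundle transported from $L$ by $\Psi$. Parallel transport is multiplied by $\nu$ each time a path crosses $U\cap\{x=\frac32\}$ from right to left, and by $\nu^{-1}$ for the opposite crossing. By (P1) we have $CF(L,L_\mu^+)=CF(L,L^+)$ as vector spaces. Write $d_\nu$ for the differential of $CF(L,L_\mu^+)$.

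\begin{lemma}\label{lem:local}
The element $d_\nu e$ lies in the line $CF_{q_0}$. It depends only on $\nu$, on $\e$, and on the restrictions to $U$ of the Lagrangians, spin structures, local systems, $H$ and $J$.
\end{lemma}

\begin{proof}
Let $q\neq q_0$. By Lemma \ref{lem:confine}, the strips which contribute to the $q$-components of $de$ and of $d_\nu e$ miss $V_2$. Outside $V_2$ the Lagrangians $L^+$ and $L_\mu^+$ agree, together with their spin structures and local systems. So the two components count the same strips with the same weights. The component of $de$ is zero, hence so is that of $d_\nu e$.

By Lemma \ref{lem:confine} again, the $q_0$-component of $d_\nu e$ counts strips contained in $V_6\subset U$. Their inputs are $p_\pm$, and the elements $e_{p_\pm}$ are determined locally by Lemma \ref{lem:unit}.
\end{proof}

\subsection{Comparison with the Clifford and Chekanov tori}

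\begin{prop}\label{prop:cocycle}
If $\nu$ is the number $f$ of \eqref{eq:f}, then $d_\nu e=0$.
\end{prop}

\begin{proof}
\textbf{Step 1: Reduction to a torus.}
Complete the chord $\{y=0\}$ of $\pi_m(U)$ to a smooth convex curve $\Gamma\subset\{y\le0\}$ which does not meet $\pi_m(U)$ elsewhere. Let $\Gamma_\mu$ be obtained by inserting the bumps. The critical value lies inside $\Gamma$ and outside $\Gamma_\mu$, and the pair $(T_\Gamma,T_{\Gamma_\mu})$ in $\C^n$ is in the normal form \eqref{eq:normal}. The curve $\Gamma$ encloses at least half of $\pi_m(U)$, whose area is $4\pi r^2/n$. So the monotonicity constant of $T_\Gamma$ is at least $\pi r^2/n$, and \eqref{eq:small} holds for it. Everything that we have proved about $(L,L_\mu)$ therefore applies to this pair, with $K=\emptyset$.

Give $T_\Gamma$ the spin structure and the local system which agree with those of $L$ in $U$, and which are standard and trivial, respectively, along $\ell_n$. Use the same $\e$, and the same $H$ and $J$ on $U$, for $M$ and for $\C^n$. In $\C^n$ take $J$ standard outside $N$. The perturbations of $J$ in $U$, in $M\setminus U$ and in $\C^n\setminus U$ are three independent choices, so a generic triple is regular for both manifolds.

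By Lemma \ref{lem:local}, the element $d_\nu e\in CF_{q_0}$ is the same in the two situations. So we may assume that $L=T_\Gamma$. By Lemma \ref{lem:tori} the two potentials are then $\pm f$ and $\pm\nu$, with the same sign. Let $Q_\nu:CF_{q_0}\to CF_{p_-}$ be the corresponding component of $d_\nu$. By (F1) and Lemma \ref{lem:local},
\begin{equation}\label{eq:factor}
Q_\nu(d_\nu e)=\pm(f-\nu)\,e_{p_-}.
\end{equation}

\textbf{Step 2: $Q_\nu$ does not depend on $\nu$.}
Let $u$ be a strip counted by $Q_\nu$. Its oriented boundary consists of a path $\alpha$ in $L$ from $p_-$ to $q_0$, followed by a path $\beta$ in $L_\mu^+$ from $q_0$ to $p_-$. Let $\alpha_\pm$ and $\beta_\pm$ be the signed numbers of times these paths cross $U\cap\{x=\pm\frac32\}$ from right to left. The weight of $u$ depends on $\nu$ through the factor $\nu^{\beta_+}$. We show that $\beta_+=0$.

The path $\alpha$ starts outside $U\cap\{|x|<\frac32\}$ and ends inside it, so
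\[
\alpha_+-\alpha_-=1 .
\]
The disc $v$ of Lemma \ref{lem:area} has Maslov index $1-|p_-|+|q_0|=2$. Its boundary therefore goes once around $\Gamma$, so
\[
\alpha_++\beta_+=1 .
\]
It follows that $\alpha_-+\beta_+=0$.

Now take the points $w_\pm=\pm\frac32+\frac i2\,b(\pm\frac32)$ inside the two bumps. Counting crossings with the vertical rays going up from them, we see that the loop $w\circ\partial u$ has winding number $\alpha_-$ around $w_-$ and $\beta_+$ around $w_+$. For small $N$ the set $w(N)$ misses $w_\pm$, so $w\circ u$ is holomorphic near the preimages of these points. Both winding numbers are therefore nonnegative. Hence $\alpha_-=\beta_+=0$.

\textbf{Step 3: Conclusion.}
Write $Q=Q_\nu$. Taking any $\nu\neq f$ in \eqref{eq:factor} shows that $Q\neq0$. So $Q$ is injective on the line $CF_{q_0}$. Taking $\nu=f$ now gives $d_fe=0$.
\end{proof}

\subsection{Proof of the mutation formula}

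\begin{proof}[Proof of Theorem \ref{thm:main}]
We work in the normal form of Section \ref{ssec:normal}, and give $L_\mu$ the local system $\rho_{L_\mu}=\rho^f$. The pair $(L_\mu,K)$ is monotone by Lemma \ref{lem:straighten}. By Proposition \ref{prop:cocycle}, (F1) and (F2),
\[
0=d_f^{\,2}e=\pm\big(W_L(\rho_L)-W_{L_\mu}(\rho_{L_\mu})\big)\,e .
\]
Since $e\neq0$, the potentials are equal.

Suppose that they also equal $W_K(\rho_K)$. We count triangles for $(L,L_\mu^+,K)$, using a generic domain-dependent almost complex structure and no Hamiltonian term. Nonconstant triangles are then regular. There is also one constant triangle at each point $q\in L\cap K$. It has index zero by Lemma \ref{lem:area}, because $|q|=0$. An element of the kernel of its linearized operator is a holomorphic triangle in $T_qM$, with boundary on three linear Lagrangians, which decays at the corners. By Stokes' theorem it has zero energy, so it vanishes. Thus the constant triangles are regular as well.

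By (F3), multiplication by the cocycle $e$ gives, up to the usual signs, a chain map
\[
\Phi:CF(L_\mu^+,K)\longrightarrow CF(L,K).
\]
Both sides are sums of lines indexed by the finite set $L\cap K$. We show that $\Phi$ is triangular.

A triangle counted by $\Phi$ has index zero, and both of its inputs are local minima. By Lemma \ref{lem:area}, it determines a strip for $(L,K)$ of index zero and the same area. Suppose that some of these triangles form a cycle
\[
q_1\to q_2\to\dots\to q_k\to q_1,\qquad k\geq1,
\]
where each arrow leads from the input in $L_\mu^+\cap K$ to the output. The corresponding strips glue to an annulus of Maslov index zero. By [\textbf{C}3] its area is zero. Holomorphic triangles have nonnegative area, so every triangle in the cycle is constant.

We can therefore order $L\cap K$ so that the matrix of $\Phi$ is triangular, and only constant triangles contribute to its diagonal. The diagonal entry at $q$ is the contribution of one regular triangle with input $e_q\neq0$, so it is nonzero. Hence $\Phi$ is an isomorphism of complexes. By (F2),
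\[
HF(L_\mu,K)\cong HF(L_\mu^+,K)\cong HF(L,K),
\]
with the local systems stated in the theorem.
\end{proof}

\end{document}
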